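\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
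\newcommand{\Gm}{\mathbb G_m}

\title[A Rosenberg--Ware theorem for torsors]
{A Rosenberg--Ware theorem for torsors under connected linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected linear algebraic group over a field $k$ of
characteristic zero, and let $L/k$ be a finite Galois extension whose degree
avoids an explicit finite set of primes attached to $G$. We show that a
$G$-torsor over $L$ which is isomorphic to all of its Galois conjugates is
defined over $k$, provided that $L/k$ is cyclic or that $G$ has no factor of
type $E_8$. For instance, Galois-invariant Albert algebras descend along all
Galois extensions of degree prime to $6$, and Galois-invariant groups of type
$E_8$ descend along cyclic extensions of degree prime to $30$. In the cyclic
case, a generic semilinear automorphism is corrected inside a maximal torus
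by means of a root system identity. In prime degree, the resulting descent
depends only on the $R$-equivalence class of the automorphism. Together with
the solution of the Burnside problem in exponent $6$ and the Feit--Thompson
theorem, this gives the non-cyclic case.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Rosenberg and Ware \cite{RW}, if $L/k$ is a Galois extension
of odd degree with group $\Gamma$, then the Witt ring of $k$ is the ring of
$\Gamma$-invariants in the Witt ring of $L$. Combined with Springer's theorem,
it shows that a quadratic form over $L$ which is isometric to all its
conjugates is defined over $k$. No cocycle condition has to be checked. One
may ask for the same statement with the orthogonal group replaced by a
connected linear algebraic group $G$: is the restriction map
\[
 H^1(k,G)\longrightarrow H^1(L,G)^\Gamma
\]
surjective when $[L:k]$ avoids the primes that are bad for $G$? For
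commutative $G$ this follows from the existence of corestriction, but
nonabelian cohomology has no corestriction.

The positive answers known to us come from the theory of quadratic and
hermitian forms. Rost \cite{Rost} proved odd-degree descent for Pfister forms,
which covers type $G_2$. For hermitian forms over algebras with involution,
Bayer-Fluckiger obtained descent of Witt classes, and descent of forms subject
to a Springer-type theorem (see the account in \cite[\S1]{Nok}). Nokhodkar
\cite{Nok} has recently proved that Springer-type theorem for Galois
extensions, after descending anisotropic forms of rank less than $p$ along
cyclic extensions of prime degree $p$. For adjoint groups the question amounts
to splitting a group of semilinear automorphisms, a problem studied by
Stulemeijer \cite{Stu}. The companion question of injectivity is due to Serre
\cite[\S2.4]{Serre}; see \cite{BL,Black,Bha} for results on it. We know of no
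earlier general surjectivity result for trialitarian groups or for the types
$F_4$, $E_6$, $E_7$ and $E_8$, where there is no Witt group to work with.

In this paper we treat all types by one method, in characteristic zero. To $G$
we attach an integer $e(G)$. For absolutely simple $G$ its prime divisors are
the primes considered by Serre in \cite[\S2.2]{Serre}, together with $3$ in
type $G_2$. Our main result says that the above map is surjective whenever
$[L:k]$ is prime to $e(G)$ and either $\Gamma$ is cyclic or $G$ has no factor
of type $E_8$ (Corollary~\ref{main}). There is no hypothesis on the rank, on
isotropy or on the cohomological dimension of $k$. The answer is incomplete in
two respects: we do not settle type $E_8$ for non-cyclic $\Gamma$, and we do
not consider positive characteristic.

We first reduce to adjoint groups (Proposition~\ref{reduction}). Suppose that
$\Gamma$ is cyclic of order $n$, and let $T$ be a semilinear automorphism of
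the torsor lying over a generator. The linear automorphism $T^n$ is the
twisted norm familiar from base change \cite{Shi,Kot}. For generic $T$ its
centralizer is a maximal torus, and we show that $T^n$ is a norm in this torus
(Proposition~\ref{norm}). Dividing $T$ by a suitable element of the torus then
gives a descent datum (Theorem~\ref{cyclic}). This way of correcting a
semilinear map is used for hermitian forms in \cite[\S7]{Nok}, where the norm
equation is solved by a reduced norm computation that needs the bound on the
rank. Here it is solved using the identity
$\sum_\alpha\langle\alpha,\lambda\rangle\alpha^\vee=2h\lambda$, where $h$ is
the Coxeter number, and variants of this identity.

To pass through a tower of cyclic extensions, one must know that the object
obtained at each stage is still Galois invariant. For this we prove that in
prime degree the descent does not depend on $T$. It is constant along rational
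curves (Proposition~\ref{Rinv}), by the theorem of Raghunathan and Ramanathan
\cite{RR}. Outside type $E_8$ the group of $R$-equivalence classes has exponent
dividing $6$, so it is locally finite by a theorem of M.~Hall \cite{Hall}, and
Sylow's theorem applies to it. As in \cite{Nok}, the tower is provided by the
Feit--Thompson theorem \cite{FT}.

\section{Preliminaries and conventions}\label{sec:prelim}

All fields have characteristic zero. We fix a finite Galois extension $L/k$
with group $\Gamma$ and degree $n$. For a commutative $k$-algebra $R$ we write
$R_L=R\otimes_kL$. Reductive groups are connected.

To an irreducible reduced root system $\Phi$ we attach an integer $e(\Phi)$ as
follows.
\[
\begin{array}{c|cccccc}
\Phi & A_r & B_r,\ C_r,\ D_r\ (r\ge5\text{ for }D_r) & D_4,\ G_2 & F_4,\ E_6 & E_7 & E_8\\
\hline
e(\Phi) & 2(r+1) & 4 & 12 & 24 & 36 & 60
\end{array}
\]
Let $G$ be a connected linear algebraic $k$-group, and let $G^{\mathrm{red}}$
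be its quotient by the unipotent radical. We let $e(G)$ be the least common
multiple of $2$, of the integers $e(\Phi)$ for the irreducible components
$\Phi$ of the absolute root system of $G^{\mathrm{red}}$, and of the degree of
the minimal splitting field of the radical of $G^{\mathrm{red}}$. We say that
$G$ has a \emph{factor of type $E_8$} if one of these components is of that
type.

\begin{definition}
The extension $L/k$ is \emph{admissible} for $G$ if $\gcd(n,e(G))=1$.
\end{definition}

\begin{problem}\label{problem}
Let $L/k$ be admissible for $G$. Is the restriction map
$H^1(k,G)\to H^1(L,G)^\Gamma$ surjective?
\end{problem}

\begin{remark}\label{sharp}
Some condition on the degree is needed, even for split groups and cyclic
extensions. Let $k=\mathbb C((s))((t))((u))$ and $L=k(s')$, where $s'^p=s$ and
$p$ is prime. The conjugates of $s'$ differ from $s'$ by $p$-th powers, so
every torsor induced from the $\mu_p^3$-torsor $(s',t,u)$ has an invariant
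class.

For $G=\mathrm{PGL}_p$, the symbol algebra $(s',t)$ does not descend. Indeed,
the image of $H^2(k,\mathbb Z/p)$ in $H^2(L,\mathbb Z/p)$ is generated by
$(t,u)$.

For $(G,p)=(F_4,3)$ or $(E_8,5)$, there is a subgroup $\mu_p^3\subset G$ such
that the Rost invariant of the induced torsor is a nonzero multiple of the
symbol $(s',t,u)$; see \cite[\S40]{KMRT} and \cite{Gar}. The $p$-part of the
Rost invariant of any $G$-torsor over $k$ lies in $H^3(k,\mathbb Z/p)$. This
group is generated by $(s,t,u)$, which vanishes over $L$. So again the torsor
does not descend.
\end{remark}

Let $H$ be a reductive group over a field $F$. We denote by $RH(F)$ the set of
values $\gamma(\infty)$, where $\gamma\in H(F(t))$ is defined at $0$ and
$\infty$ and satisfies $\gamma(0)=1$. It is a normal subgroup of $H(F)$, and
the quotient is written $H(F)/R$. Since $H$ is unirational over $F$, the group
$RH(F)$ is Zariski dense in $H$.

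An element of $H$ is \emph{strongly regular} if its centralizer is a maximal
torus. These elements form a dense open subvariety $H^{\mathrm{sr}}$, which
meets every maximal torus. The centralizer of a point of $H^{\mathrm{sr}}$ with
values in an $F$-algebra is a maximal torus over that algebra.

We shall use the following known results.

\begin{theorem}\label{known}
Let $H$ be a reductive group over a field $F$.
\begin{enumerate}
\item[(a)] Let $R$ be a regular local $F$-algebra. Two $H$-torsors over $R$
with isomorphic generic fibres have isomorphic special fibres.
\item[(b)] Let $\xi\in H^1(F(t),H)$. Suppose that for every closed point $v$ of
$\mathbb A^1_F$, the image of $\xi$ over the completion at $v$ comes from the
completed local ring. Then $\xi$ comes from $H^1(F,H)$.
\item[(c)] Suppose that all components of the Dynkin diagram of $H$ are of type
$A$, $B$ or $C$. An $H$-torsor which becomes trivial over two finite extensions
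of coprime degrees is trivial.
\item[(d)] Let $S$ be an $F$-torus. The group $S(F)/R$ is a torsion group, and
its $\ell$-primary part injects into $S(F')/R$ if $[F':F]$ is prime to $\ell$.
It is trivial if $S$ is split by a cyclic extension. Tori of dimension at most
$2$ are rational.
\end{enumerate}
\end{theorem}

\begin{proof}
For discrete valuation rings, (a) is a theorem of Nisnevich \cite{Nis}. The
general case follows by induction on the dimension, localizing at a regular
parameter. In (b), the class extends to $\mathbb A^1_F$ by patching
\cite{Harder}, and torsors over $\mathbb A^1_F$ are constant in characteristic
zero \cite{RR}. Part (c) is proved in \cite{Bha}. For (d), one has
$S(F)/R\simeq H^1(F,S_1)$, functorially in $F$, for a flasque torus $S_1$. This
fact and the cyclic case are in \cite{CTS}. The last assertion is
Voskresenski\u\i's theorem \cite{Vos}.
\end{proof}

\section{Semilinear automorphisms and reduction of the problem}

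In this section we reduce Problem~\ref{problem} to adjoint groups, and restate
it as a question about complements in a group extension.

\begin{proposition}\label{reduction}
Let $L/k$ be admissible for $G$, and let $G^{\mathrm{ad}}$ be the adjoint
quotient of $G^{\mathrm{red}}$. If Problem~\ref{problem} has an affirmative
answer for $G^{\mathrm{ad}}$ and $L/k$, then it has an affirmative answer for
$G$ and $L/k$.
\end{proposition}

\begin{proof}
In characteristic zero the map $H^1(F,G)\to H^1(F,G^{\mathrm{red}})$ is
bijective for every field $F\supset k$, so we may assume that $G$ is reductive.
Let $Z$ be its centre, and let $\widetilde Z$ be the centre of the simply
connected cover of $G^{\mathrm{ad}}$. Every prime dividing $|\widetilde Z|$
divides $e(G)$.

Let $x\in H^1(L,G)^\Gamma$. By hypothesis, its image in
$H^1(L,G^{\mathrm{ad}})$ is the restriction of some
$w\in H^1(k,G^{\mathrm{ad}})$. The obstruction to lifting $w$ to $G$ lies in
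$H^2(k,Z)$. It vanishes over $L$, so it is killed by $n$. It comes from
$H^2(k,\widetilde Z)$, so it is killed by $|\widetilde Z|$. Hence it is zero,
and $w$ lifts to $H^1(k,G)$. Twisting $G$ by a cocycle representing such a lift
does not change $Z$ and is compatible with the action of $\Gamma$. We may
therefore assume that $x$ lies in the kernel of
$H^1(L,G)\to H^1(L,G^{\mathrm{ad}})$.

This kernel is $\Gamma$-equivariantly identified with $A/B$, where $A=H^1(L,Z)$
and $B$ is the image of $G^{\mathrm{ad}}(L)$. The torus $Z^0$ splits over an
extension of degree dividing $e(G)$, and $Z/Z^0$ is a quotient of
$\widetilde Z$. So $A$ is killed by an integer $d$ prime to $n$. Choose $a\in A$
representing $x$, and an integer $n'$ with $nn'\equiv1\pmod d$. Since the class
of $a$ in $A/B$ is invariant,
\[
 \res_{L/k}\bigl(n'\cores_{L/k}a\bigr)=n'\sum_{\gamma\in\Gamma}\gamma a
 \equiv a\pmod B .
\]
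Thus $x$ is the restriction of the image of $n'\cores_{L/k}a$ in $H^1(k,G)$.
\end{proof}

Let $\fh\neq0$ be a semisimple Lie algebra over $L$, and let $H=\Aut(\fh)^0$ be
its adjoint group. For $\gamma\in\Gamma$, a \emph{$\gamma$-semilinear
automorphism} of $\fh$ is an automorphism $T$ of the underlying Lie algebra
over $k$ such that $T(\lambda X)=\gamma(\lambda)T(X)$ for $\lambda\in L$ and
$X\in\fh$. Conjugation by $T$ is a $\gamma$-semilinear automorphism of $H$.

\begin{definition}
A \emph{semilinear group} on $\fh$ is a group $E$ of semilinear automorphisms
of $\fh$ such that the natural sequence
\[
 1\longrightarrow H(L)\longrightarrow E\longrightarrow\Gamma\longrightarrow1
\]
is exact. A \emph{complement} in $E$ is a subgroup mapping isomorphically onto
$\Gamma$.
\end{definition}

If $\Delta$ is a complement, then $\fh^\Delta$ is a $k$-form of $\fh$. Its
adjoint group is a $k$-form of $H$, whose group of $k$-points is the
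centralizer of $\Delta$ in $H(L)$.

\begin{lemma}\label{dictionary}
Let $G\ne1$ be an adjoint semisimple $k$-group, and let $P$ be a $G_L$-torsor
with $\Gamma$-invariant class. Let $\fh$ be the twist of $\Lie(G)_L$ by $P$.
There is a semilinear group $E$ on $\fh$ which has a complement if and only if
$P$ is defined over $k$.
\end{lemma}

\begin{proof}
Let $E$ be the group of automorphisms of the $k$-scheme $P$ which commute with
the action of $G$ and lie over a $k$-automorphism of $\Spec L$. It maps onto
$\Gamma$ because the class of $P$ is invariant, and the kernel is
$\Aut_G(P)(L)=H(L)$. The group $E$ acts semilinearly on $\fh$, and the action
is faithful because $H$ is adjoint. A complement is the same as a Galois
descent datum on the affine scheme $P$ compatible with the action of $G$.
\end{proof}

From now on we fix $\fh$, $H$ and a semilinear group $E$ on $\fh$. We put
$e=e(H)$, and we assume that
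\[
 \gcd(n,e)=1 .
\]

\section{Weights and norms in maximal tori}

Let $S$ be a maximal torus of $H$ over an algebraic closure $\overline L$, with
character lattice $X^*(S)$ and cocharacter lattice $X_*(S)$.

\begin{lemma}\label{weights}
There are a finite set $\Sigma\subset X^*(S)$, a map
$\Sigma\to X_*(S)$, $\mu\mapsto\mu'$, and a representation $V$ of $H$ over $L$,
with the following properties.
\begin{enumerate}
\item[(a)] The set $\Sigma$ and the map $\mu\mapsto\mu'$ are compatible with
all automorphisms of the root system, and
\[
 \sum_{\mu\in\Sigma}\langle\mu,\lambda\rangle\,\mu'=e\lambda
 \qquad(\lambda\in X_*(S)).
\]
\item[(b)] The representation $V$ is an $E$-stable subrepresentation of
$\fh\oplus(\fh\otimes_L\fh)$, and every $\mu\in\Sigma$ is a weight of $V$ of
multiplicity one.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H$ is adjoint, $X^*(S)$ is the direct sum of the root lattices of the
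irreducible components $\Phi$. We first treat one component, with $e(\Phi)$ in
place of $e$.

In types $B_r$, $C_r$ and $D_r$ ($r\geq5$ for $D_r$), use the standard
coordinates $\varepsilon_1,\dots,\varepsilon_r$. In type $B_r$ take the short
roots $\mu=\pm\varepsilon_i$, with $\mu'=\pm2\varepsilon_i$. In types $C_r$ and
$D_r$ take $\mu=\pm2\varepsilon_i$, with $\mu'=\pm\varepsilon_i$. In each case
the sum in (a) equals $4\lambda$.

In the remaining types take all the roots, with $\alpha'=\alpha^\vee$. The
endomorphism $\lambda\mapsto\sum_\alpha\langle\alpha,\lambda\rangle\alpha^\vee$
commutes with the Weyl group, so it is a scalar. Its trace is $2|\Phi|=2hr$,
where $r$ is the rank and $h$ is the Coxeter number. The scalar is therefore
$2h$, which equals $e(\Phi)$.

Now let $\Sigma$ be the union of these sets, and multiply $\mu'$ by $e/e(\Phi)$
on the component $\Phi$. This proves (a).

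If $\fh_i$ is a simple ideal of $\fh_{\overline L}$ of type $D_r$ with $r\ge5$,
then $\fh_i\otimes\fh_i$ contains exactly one irreducible submodule of highest
weight $2\varepsilon_1$. Let $V'$ be the sum of these submodules over all such
ideals. It is preserved by all semilinear automorphisms of $\fh_{\overline L}$,
so it is defined over $L$ and stable under $E$. Put $V=\fh\oplus V'$. An
element of $\Sigma$ belonging to a component $D_r$ with $r\geq5$ is an extremal
weight of one summand of $V'$ and is not a root. Any other element of $\Sigma$
is a root and is not a weight of $V'$. This proves (b).
\end{proof}

In the rest of this section and in the next two, $\Gamma$ is cyclic, with a
fixed generator $\sigma$. Choose $T_1\in E$ lying over $\sigma$. Let
$\cG=R_{L/k}H$ be the Weil restriction, and let $\cT$ be the $k$-variety with
\[
 \cT(R)=H(R_L)\,T_1\subset\Aut_R(\fh\otimes_kR).
\]
It is a trivial torsor under $\cG$, and $\cT(k)$ is the fibre of $E$ over
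$\sigma$. For $T\in\cT(R)$ we have $T^n\in H(R_L)$. Let $U\subset\cT$ be the
open subvariety defined by the condition $T^n\in H^{\mathrm{sr}}(R_L)$.

\begin{proposition}\label{norm}
Let $R$ be a local $k$-algebra, let $T\in U(R)$, and let $S\subset H_{R_L}$ be
the centralizer of $C=T^n$.
\begin{enumerate}
\item[(a)] Conjugation by $T$ descends $S$ to an $R$-torus $S_0$. The $e$-th
power map of $S_0$ factors through $R_{B/R}\Gm$ for a finite \'etale
$R$-algebra $B$.
\item[(b)] The coset $S(R_L)T$ contains an element $\tau$ with $\tau^n=1$.
\item[(c)] Any two such elements are conjugate under $S(R_L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) As $T$ commutes with $C$, it normalizes the torus $S$. Its $n$-th power $C$
acts trivially on $S$, so $T$ defines a descent datum for the Galois extension
$R_L/R$. Let $S_0$ be the descended torus. Then $C\in S_0(R)$, and $\sigma$
acts on $S_0(R_L)=S(R_L)$ as conjugation by $T$.

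By Lemma~\ref{weights}(a), the set $\Sigma$ defines a finite \'etale subscheme
$\Spec B$ of the character scheme of $S_0$. The characters $\mu$ and the
cocharacters $\mu'$ define homomorphisms of $R$-tori
\[
 S_0\xrightarrow{\ i\ }R_{B/R}\Gm\xrightarrow{\ j\ }S_0,
 \qquad j(i(s))=s^e .
\]

(b) Let $\mu$ be the tautological character of $S_0$ over $B$, and let
$\mathcal L\subset V\otimes_kB$ be its weight space. By
Lemma~\ref{weights}(b), it is an invertible $B_L$-module. Since $B_L$ is
semilocal, $\mathcal L=B_Lv$ for some $v$. The character $\mu$ is defined over
$B$, so $T$ preserves $\mathcal L$, and it acts $\sigma$-semilinearly. Write
$Tv=cv$ with $c\in B_L^\times$. Then
\[
 i(C)\,v=Cv=T^nv=c\,\sigma(c)\cdots\sigma^{n-1}(c)\,v .
\]
Let $N\colon S_0(R_L)\to S_0(R)$ be the norm. Applying $j$, we get
$N(j(c))=C^e$. We also have $N(C)=C^n$. Choose integers $a,b$ with $ae+bn=1$,
and put $y=j(c)^aC^b$. Then $N(y)=C$, and $\tau=y^{-1}T$ satisfies
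\[
 \tau^n=N(y)^{-1}T^n=1 .
\]

(c) Another such element has the form $z\tau$ with $z\in S_0(R_L)$ and
$N(z)=1$. The group $H^1(\Gamma,S_0(R_L))$ is killed by $n$. By (a) and
Hilbert's Theorem~90 for the semilocal ring $B$, it is also killed by $e$.
Hence it is zero, and $z=s\,\sigma(s)^{-1}$ for some $s\in S_0(R_L)$. This
means that $z\tau=s\tau s^{-1}$.
\end{proof}

\section{Descent along cyclic extensions}

To apply Proposition~\ref{norm} we need rational points of $U$. For later use
we also bound the locus where $T^n$ is very singular. Let $Y\subset\cT$ be the
closed subvariety consisting of those $T$ for which, in some factor of
$\cG_{\bar k}$, the centralizer of the semisimple part of $T^n$ has semisimple
rank at least $2$. Here the factors of $\cG_{\bar k}$ are the $n$ groups
obtained from $H$ by the $k$-embeddings $L\to\bar k$.

\begin{lemma}\label{generic}
(a) Let $F/k$ be a field extension such that $F_L$ is a field, and let
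$T\in\cT(F)$. Let $M\subset H_{F_L}$ be a reductive subgroup of maximal rank
which is normalized by $T$ and contains $T^n$. Then $M(F_L)T$ meets $U(F)$.

(b) The subvariety $Y$ has codimension at least $2$ in $\cT$.
\end{lemma}

\begin{proof}
(a) Over $\overline F$, the Lie algebra $\fh\otimes_k\overline F$ is a direct
sum of $n$ ideals, which $T$ permutes cyclically. Correspondingly, a geometric
point of $R_{F_L/F}M$ is an $n$-tuple $m=(m_0,\dots,m_{n-1})$. Let
$M_0\subset H_0$ be the factors of index $0$. We have
\[
 (mT)^n=m\cdot(TmT^{-1})\cdots(T^{n-1}mT^{1-n})\cdot T^n .
\]
Identify the other factors with $M_0$ by means of the powers of $T$, and number
them suitably. The component of $(mT)^n$ in $M_0$ is then
\begin{equation}\label{product}
 m_0m_1\cdots m_{n-1}C_0,
\end{equation}
where $C_0\in M_0$ is the component of $T^n$. The other components of $(mT)^n$
are obtained from this one by conjugating with powers of $mT$. The expression
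\eqref{product} takes every value in $M_0$, and $M_0$ meets
$H_0^{\mathrm{sr}}$. So the condition $mT\in U$ defines a nonempty open subset
of $R_{F_L/F}M$. This group is unirational, so the subset has an $F$-point.

(b) Let $S$ be a maximal torus of $H_0$, with Weyl group $W$. The elements of
$S$ killed by two linearly independent roots form a closed subset of
codimension at least $2$. All fibres of the quotient map $H_0\to S/W$ have the
same dimension, so the corresponding closed subset of $H_0$ also has
codimension at least $2$. Now take $M=H$ above. Then $Y_{\bar k}$ is the
inverse image of that subset under the smooth morphism \eqref{product}.
\end{proof}

\begin{theorem}\label{cyclic}
If $\Gamma$ is cyclic of order prime to $e$, then $E$ has a complement.
\end{theorem}

\begin{proof}
By Lemma~\ref{generic}(a) with $F=k$ and $M=H$, there is $T\in U(k)$.
Proposition~\ref{norm}(b) gives $\tau\in E$ lying over $\sigma$ with
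$\tau^n=1$. It generates a complement.
\end{proof}

\section{$R$-equivalence and conjugacy of complements}

In this section $n=p$ is prime. It is odd, since $e$ is even. Our aim is to
show that all complements in $E$ are conjugate when $H$ has no factor of type
$E_8$.

By Theorem~\ref{cyclic} we may fix a complement. Let $G_0$ be the corresponding
$k$-form of $H$. For a local $k$-algebra $R$, the $H(R_L)$-conjugacy classes of
elements $\tau\in\cT(R)$ with $\tau^p=1$ are identified with
\[
 H^1(\Gamma,G_0(R_L))\subset H^1(R,G_0).
\]
Write $[\tau]$ for the class of $\tau$. For $T\in U(R)$, put
\[
 \theta(T)=[\tau],\qquad\text{where }\tau\in S(R_L)T,\quad\tau^p=1,
\]
and $S$ is the centralizer of $T^p$. By Proposition~\ref{norm}, the class
$\theta(T)$ is well defined and compatible with homomorphisms between local
$k$-algebras.

\begin{lemma}\label{local}
Let $\kappa/k$ be a field extension, and put $O=\kappa[[\pi]]$ and
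$K=\kappa((\pi))$. Let $T\in U(K)$. Assume that either $\kappa_L$ is not a
field, or $T\in\cT(O)$ and the reduction of $T$ lies outside $Y$. Then
$\theta(T)$ comes from $H^1(O,G_0)$.
\end{lemma}

\begin{proof}
If $\kappa_L$ is not a field, then $K_L\simeq K^p$, and $\theta(T)$ is trivial.
So assume that $O_L=\kappa_L[[\pi]]$ is a discrete valuation ring. Put $C=T^p$,
and let $S$ be its centralizer over $K_L$. Reduction modulo $\pi$ is denoted by
a bar.

We first construct a subgroup of semisimple rank at most $1$ over $O_L$ which
contains $S$. By Hensel's lemma there is a unique $C$-stable decomposition
\[
 \fh\otimes_kO=\fm\oplus\fm'
\]
such that $\overline C-1$ is nilpotent on $\overline\fm$ and invertible on
$\overline{\fm'}$. Both summands are stable under $T$. Moreover, $\fm$ is a
subalgebra and $[\fm,\fm']\subset\fm'$. The reduction $\overline\fm$ is the Lie
algebra of the centralizer of the semisimple part of $\overline C$. So it is
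reductive of maximal rank, and its semisimple rank is at most $1$.

Choose $X\in\fm$ whose reduction is regular semisimple in
$\fh\otimes_k\kappa$. Its centralizer $S_1$ is a maximal torus of $H_{O_L}$.
The map $\ad X$ is invertible on $\fm'$, so $\Lie S_1\subset\fm$. Over an
unramified extension splitting $S_1$, the algebra $\fm$ is therefore either
$\Lie S_1$, or the sum of $\Lie S_1$ and the root spaces of two opposite roots
$\pm\alpha$. In the first case put $M=S_1$. In the second case let $M$ be the
centralizer of the subtorus $(\ker\alpha)^0$, which is defined over $O_L$. Then
$M$ is a closed reductive subgroup scheme of $H_{O_L}$ with Lie algebra $\fm$,
and it is normalized by $T$. Since $\Lie S\subset\fm\otimes_OK$, we have
$S\subset M_{K_L}$. In particular $C\in M(O_L)$, and
\[
 \theta(T)=[\tau]\quad\text{for some }\tau\in M(K_L)T .
\]

By Lemma~\ref{generic}(a) over $\kappa$ and the smoothness of $M$, there is
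$T_2\in M(O_L)T$ lying in $U(O)$. The centralizer $S_2$ of $T_2^p$ is a maximal
torus of $M$. Proposition~\ref{norm}(b), applied over $O$, gives
\[
 \tau_2\in M(O_L)T,\qquad\tau_2^p=1 .
\]
It suffices to show that $\tau$ and $\tau_2$ are conjugate under $M(K_L)$. The
element $\tau_2$ defines a $K$-form $M_2$ of $M_{K_L}$, and $\tau$ then defines
a class $\xi\in H^1(K,M_2)$ which is trivial over $K_L$. We must show that
$\xi$ is trivial.

Let $K'$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois
group of $K$. Let $S_{2,0}\subset M_2$ be the descent of $S_2$. By
Proposition~\ref{norm}(a), the group $H^1(K',S_{2,0})$ is killed by $e$. Let
$D$ be the derived group of $M_2$. The map from the radical of $M_2$ to the
torus $M_2/D$ is an isogeny of degree at most $2$, so the squaring map of
$M_2/D$ factors through $S_{2,0}$. Thus $H^1(K',M_2/D)$ is killed by $2e$. It
is also $p$-primary, hence zero. The group $D$ is trivial or of type $A_1$, and
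$K'$ has no quadratic extension, so $H^1(K',D)$ is trivial as well. It follows
that $H^1(K',M_2)$ is trivial. So $\xi$ becomes trivial over a finite extension
of degree prime to $p$, and also over an extension of degree $p$. By
Theorem~\ref{known}(c), it is trivial.
\end{proof}

\begin{proposition}\label{Rinv}
Let $T,T'\in U(k)$, and assume that $T'\in RH(L)\,T$. Then
$\theta(T)=\theta(T')$.
\end{proposition}

\begin{proof}
Choose $\gamma\in H(L(t))$, defined at $0$ and $\infty$, with $\gamma(0)=1$ and
$\gamma(\infty)T=T'$. We view $\gamma$ as a rational map
$\mathbb P^1_k\dashrightarrow\cG$. Over $\bar k$ it has one component for each
$k$-embedding $\iota\colon L\to\bar k$. Let $\Pi_\iota\subset\bar k^\times$ be
the finite set where that component is not defined.

Replacing $\gamma(t)$ by $\gamma(ct)$ with $c\in L^\times$ replaces $\Pi_\iota$
by $\iota(c)^{-1}\Pi_\iota$. These sets are pairwise disjoint for $c$ in a
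nonempty open subset of $R_{L/k}\Gm$, and this subset has a $k$-point. So we
may assume that the $\Pi_\iota$ are pairwise disjoint. An automorphism of
$\bar k/k$ which fixes a point of $\Pi_\iota$ must then fix $\iota$. Hence
\begin{equation}\label{split}
 \text{$L$ embeds in the residue field of every point at which $\gamma$ is not
 defined.}
\end{equation}

Let $F=k(\cG)$, let $g\in\cG(F)$ be the generic point, and put
$T(t)=g\gamma(t)T$. The set of $h\in\cG$ such that $h\gamma(t)T\in Y$ for some
value of $t$ has dimension at most $\dim Y+1$. By Lemma~\ref{generic}(b), this
is less than $\dim\cG$. So the curve $T(t)$ does not meet $Y$. Its values
$T(0)=gT$ and $T(\infty)=gT'$ lie in $U(F)$, and in particular
$T(t)\in U(F(t))$.

By \eqref{split} and Lemma~\ref{local}, the class $\theta(T(t))$ satisfies the
hypothesis of Theorem~\ref{known}(b). It therefore comes from a class
$a\in H^1(F,G_0)$. Now $\theta(T(t))$ is also defined over the local rings of
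$\mathbb P^1_F$ at $0$ and $\infty$, with special fibres $\theta(gT)$ and
$\theta(gT')$. By Theorem~\ref{known}(a),
\[
 \theta(gT)=a=\theta(gT')\quad\text{in }H^1(F,G_0).
\]
Finally, $gT$ and $gT'$ are points of $U$ with values in the local ring of
$\cG$ at the identity, and they specialize to $T$ and $T'$. A second
application of Theorem~\ref{known}(a) gives $\theta(T)=\theta(T')$.
\end{proof}

\begin{lemma}\label{six}
If $H$ has no factor of type $E_8$, then the exponent of $H(L)/R$ divides
$\gcd(6,e)$.
\end{lemma}

\begin{proof}
The group $H$ is a product of Weil restrictions of absolutely simple adjoint
groups. So it is enough to treat an absolutely simple adjoint group $H$ over a
field $F$.

Suppose that $H$ is of type $A_r$, $B_r$, $C_r$, or $D_r$ with $r\ge5$. Then
$H$ is the identity component of the group of projective similitudes of an
algebra with involution \cite[\S26]{KMRT}. An element $x\in H(F)$ is
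represented by a similitude $g$, with multiplier $m\in F^\times$. Its square is
represented by $m^{-1}g^2$, which lies in the identity component of the
isometry group. That group is rational, by the Cayley transform. Hence
$x^2\in RH(F)$.

In the remaining types $6$ divides $e$. Since $RH(F)$ is Zariski dense, every
class in $H(F)/R$ has a semisimple representative. So it suffices to show that
$S(F)/R$ is killed by $6$ for every maximal torus $S$ of $H$. In type $G_2$ the
torus is rational. Let the root system $\Phi$ be $D_4$, $F_4$, $E_6$ or $E_7$,
and let $\ell$ be a prime. By Theorem~\ref{known}(d), in order to bound the
$\ell$-primary part we may assume that the Galois group acts on $X_*(S)$
through an $\ell$-subgroup $\Pi$ of $\Aut(\Phi)$.

If $\ell\ge5$, then $\ell^2$ does not divide $|\Aut(\Phi)|$. So $\Pi$ is cyclic
and $S(F)/R$ is trivial.

If $\ell=2$ or $3$, consider the subsystems of $\Phi$ which consist of long
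roots and have the type given in the following table. The table also gives
their number.
\[
\begin{array}{c|ccc}
 & D_4,\ F_4 & E_6 & E_7\\
\hline
\ell=2 & 4A_1:\ 3 & 4A_1:\ 135 & 7A_1:\ 135\\
\ell=3 & A_2:\ 16 & 3A_2:\ 40 & 3A_2:\ 1120
\end{array}
\]
In each case the number is prime to $\ell$, so $\Pi$ stabilizes one such
subsystem $\Psi$. Let $\Lambda_1\subset X_*(S)$ be the coroot lattice of
$\Psi$, and let $\Lambda_2\subset X_*(S)$ be the annihilator of $\Psi$. The
coweight lattice of $\Psi$ modulo $\Lambda_1$ is killed by $\ell$. Hence
\[
 \ell X_*(S)\subset\Lambda_1\oplus\Lambda_2\subset X_*(S).
\]
So the $\ell$-th power map of $S$ factors through the torus with cocharacter
lattice $\Lambda_1\oplus\Lambda_2$. The components of $\Psi$ and the lattice
$\Lambda_2$ all have rank at most $2$. That torus is therefore a product of
Weil restrictions of tori of dimension at most $2$, and it is rational. Thus
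$S(F)/R$ is killed by $\ell$.
\end{proof}

\begin{theorem}\label{conjugacy}
Suppose that $\Gamma$ has prime order $p\nmid e$ and that $H$ has no factor of
type $E_8$. Then any two complements in $E$ are conjugate under $H(L)$.
\end{theorem}

\begin{proof}
Let $\tau$ and $\tau'$ be the elements of the two complements lying over
$\sigma$. The subgroup $RH(L)$ is normal in $E$, and $\overline E=E/RH(L)$ is
an extension of $\Gamma$ by $Q=H(L)/R$. A finitely generated group of exponent
dividing $6$ is finite \cite{Hall}. By Lemma~\ref{six}, the group $Q$ is
therefore locally finite, and so is $\overline E$. Moreover, $Q$ has no element
of order $p$.

The images of $\tau$ and $\tau'$ thus generate a finite subgroup of
$\overline E$, in which each of them generates a Sylow $p$-subgroup. These two
Sylow subgroups are conjugate. Multiplying the conjugating element by a power
of $\tau$, we may take it in $Q$. Both $\tau$ and $\tau'$ lie over $\sigma$, so
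after replacing $\tau$ by an $H(L)$-conjugate we may assume that
\[
 \tau'\in RH(L)\,\tau .
\]

Let $G_\tau$ be the $k$-form of $H$ defined by $\tau$. Since $RG_\tau(k)$ is
Zariski dense, it contains an element $y$ with $y^p$ strongly regular. Put
$T=y\tau$. As $y$ commutes with $\tau$, we have $T^p=y^p$. So $T\in U(k)$, the
element $y$ lies in the centralizer of $T^p$, and $\theta(T)=[\tau]$. In the
same way we find $T'\in U(k)\cap RH(L)\tau'$ with $\theta(T')=[\tau']$. Then
$T'\in RH(L)T$, and Proposition~\ref{Rinv} gives $[\tau]=[\tau']$.
\end{proof}

\section{The main result}

We now allow $\Gamma$ to be an arbitrary finite group of order prime to $e$,
and combine Theorems~\ref{cyclic} and~\ref{conjugacy} by a Frattini argument.

\begin{theorem}\label{galois}
Let $E$ be a semilinear group on a semisimple Lie algebra $\fh$ over $L$, with
adjoint group $H$. Suppose that $[L:k]$ is prime to $e(H)$ and that $H$ has no
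factor of type $E_8$. Then $E$ has a complement, and any two complements are
conjugate under $H(L)$.
\end{theorem}

\begin{proof}
We argue by induction on $[L:k]$, for all base fields at once. We may assume
that $\Gamma\ne1$. Its order is odd, so it is solvable \cite{FT} and has a
normal subgroup $\Gamma_1$ of prime index. Let $L_1=L^{\Gamma_1}$, and let
$E_1\subset E$ be the inverse image of $\Gamma_1$. By induction, applied to
$L/L_1$, the group $E_1$ has a complement $\Delta$, which is unique up to
conjugation by $H(L)$.

Let $N$ be the normalizer of $\Delta$ in $E$. Every $E$-conjugate of $\Delta$
is a complement in $E_1$. Hence $E=H(L)N$, and $N$ maps onto $\Gamma$.

Put $\fh_1=\fh^\Delta$. This is an $L_1$-form of $\fh$; let $H_1$ be its
adjoint group. An element of $H(L)$ which normalizes $\Delta$ centralizes it,
because $\Delta\cap H(L)=1$. Thus $N\cap H(L)=H_1(L_1)$ and
$N\cap E_1=H_1(L_1)\times\Delta$. It follows that $N/\Delta$ acts faithfully on
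$\fh_1$, and that it is a semilinear group for $L_1/k$:
\[
 1\longrightarrow H_1(L_1)\longrightarrow N/\Delta\longrightarrow
 \Gamma/\Gamma_1\longrightarrow1 .
\]
The complements in $N/\Delta$ correspond bijectively to the complements in $E$
containing $\Delta$. By Theorem~\ref{cyclic} there is one, and by
Theorem~\ref{conjugacy} any two are conjugate under $H_1(L_1)$.

Finally, an arbitrary complement in $E$ meets $E_1$ in a complement of $E_1$.
So it has an $H(L)$-conjugate containing $\Delta$.
\end{proof}

\begin{corollary}\label{main}
Let $G$ be a connected linear algebraic group over a field $k$ of
characteristic zero, and let $L/k$ be a finite Galois extension of degree prime
to $e(G)$. Suppose that $L/k$ is cyclic or that $G$ has no factor of type
$E_8$. Then the restriction map
\[
 H^1(k,G)\longrightarrow H^1(L,G)^{\Gal(L/k)}
\]
is surjective.
\end{corollary}

\begin{proof}
By Proposition~\ref{reduction} we may assume that $G$ is adjoint and
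nontrivial. Let $P$ be a torsor over $L$ with invariant class, and let $E$ be
the semilinear group of Lemma~\ref{dictionary}. It has a complement, by
Theorem~\ref{cyclic} or Theorem~\ref{galois}. So $P$ is defined over $k$.
\end{proof}

\begin{corollary}\label{lie}
Let $\fh$ be an absolutely simple Lie algebra over $L$, with root system
$\Phi$, which is isomorphic to all its $\Gamma$-conjugates. Suppose that
$[L:k]$ is prime to $e(\Phi)$. If $\Phi=E_8$, suppose also that $\Gamma$ is
cyclic. Then $\fh\simeq\fh_0\otimes_kL$ for a Lie algebra $\fh_0$ over $k$.

In particular, the following objects are defined over $k$ as soon as they are
isomorphic to all their conjugates:
\begin{enumerate}
\item central simple $L$-algebras with orthogonal involution of degree at least
$5$ and different from $8$, if $[L:k]$ is odd;
\item Albert algebras over $L$, and adjoint or simply connected absolutely
simple $L$-groups of type $D_4$, $E_6$ or $E_7$, if $[L:k]$ is prime to $6$;
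\item absolutely simple $L$-groups of type $E_8$, if $L/k$ is cyclic of degree
prime to $30$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\widetilde E$ be the group of all semilinear automorphisms of $\fh$ lying
over elements of $\Gamma$. By hypothesis it maps onto $\Gamma$. The finite
group $\widetilde E/H(L)$ is an extension of $\Gamma$ by a group of
automorphisms of the Dynkin diagram, whose order divides $e(\Phi)$. By the
Schur--Zassenhaus theorem, this extension splits. The inverse image in
$\widetilde E$ of a splitting is a semilinear group on $\fh$. It has a
complement $\Delta$, by Theorem~\ref{cyclic} or Theorem~\ref{galois}, and we
take $\fh_0=\fh^\Delta$.

For each of the listed kinds of objects, passing to the associated simple Lie
algebra gives a bijection, compatible with field extensions, onto the
isomorphism classes of Lie algebras of the corresponding type
\cite[\S\S25--26]{KMRT}. This gives (1)--(3).
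\end{proof}

\begin{remark}
Type $E_8$ is excluded from Theorem~\ref{galois} only because of
Lemma~\ref{six}. The Sylow $5$-subgroups of the Weyl group of $E_8$ are not
cyclic, so the proof of that lemma does not rule out elements of order $5$ in
$H(L)/R$, and we do not know whether this group is locally finite.
Problem~\ref{problem} therefore remains open for $E_8$ when $\Gamma$ is not
cyclic.
\end{remark}

\end{document}
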